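\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ser}{\kk\langle\!\langle\Sigma\rangle\!\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pll}{\mathbin{\parallel}}
\newcommand{\sqc}{\mathbin{;}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\out}{\operatorname{\mathsf{out}}}
\newcommand{\tuo}{\operatorname{\mathsf{tuo}}}
\newcommand{\cont}{\operatorname{\mathsf{cont}}}
\newcommand{\stp}{\operatorname{\mathsf{stop}}}
\newcommand{\ME}{\mathsf{ME}_\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\title{Deciding Trace Equivalence of\\ Weighted Fork-Join Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that trace equivalence is decidable for a class of recursive
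concurrent processes with weights in a computable field of characteristic
zero. Processes may use choice, interleaving and guarded recursion freely,
and sequential composition whenever one operand is finite-state. They can
thus fork and join threads to unbounded depth. The sequential special case
decides multiplicity equivalence of linear context-free grammars, and hence
equivalence of unambiguous linear grammars. For this case we also obtain a
cubic bound on the length of a shortest distinguishing word and a randomized
polynomial-time algorithm. The main proof translates process definitions
into nonlinear partial differential equations of evolution type, for whose
formal solutions we give a zero test.
\end{abstract}

\section{Introduction}

Monads separate the control structure of a program from its
effects~\cite{Moggi}. Goncharov and Schr\"oder~\cite{GS} carry this
separation over to concurrency. They model processes as possibly infinite
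resumptions over a base monad, define sequential composition and
interleaving by corecursion, and give a complete equational
calculus~$\ME$. They ask whether $\ME$ is decidable, since this would decide
equations between corecursively defined processes. They also propose to
study equivalences coarser than bisimilarity, such as testing equivalence.

The first question has a negative answer, for a simple reason: a program of
$\ME$ can use other processes as counters (Proposition~\ref{prop:me}). The
substantial problem is therefore to find effects and patterns of recursion
for which the equivalence of process definitions \emph{can} be decided. We
study this problem for trace equivalence, the equivalence induced by
sequential tests.

For nondeterministic choice, little is possible beyond finite-state systems.
Trace equivalence becomes undecidable as soon as a recursive call may be
followed by further actions~\cite{BB} or run in parallel with another
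call~\cite{Hirshfeld}. Quantitative effects, such as multiplicities,
probabilities and rates, behave better. Equivalence of finite weighted
automata is decidable~\cite{Schutz}, and Clemente~\cite{Clemente} extended
this to weighted \emph{basic parallel processes}, which can spawn threads
but cannot wait for them. Waiting for a recursive call is the main
obstacle. Even without concurrency, it leads to the long-standing problem of
multiplicity equivalence for context-free
grammars~\cite{Raz,FJKW,BCNSW}. To our knowledge this problem has been open
already for linear grammars, where each rule makes at most one call.

Our main result (Theorem~\ref{thm:main}) is that weighted trace equivalence
is decidable for all guarded recursive definitions in which every sequential
composition has a finite-state operand. A typical such definition is
\[
  X=\mathit{leaf}+\mathit{split}\sqc(X\pll X)\sqc\mathit{merge}.
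\]
The class contains both weighted basic parallel processes and weighted
linear grammars. For the latter we prove, by a separate argument, that
inequivalence is always witnessed by a word of cubic length
(Theorem~\ref{thm:linear}). We do not solve the problem for arbitrary
context-free grammars.

The proof of the main result represents a process as a function of its start
time and its duration. Interleaving becomes multiplication, and the first
and last actions of a process are recovered by two different
derivatives. A recursive definition then becomes a polynomial evolution
equation. We show that every polynomial identity satisfied by the solution of
such an equation has a finite, checkable proof
(Theorem~\ref{thm:cert}). As a worked example, we use such a proof to show
that a server which spawns its jobs is equivalent to one which joins them.

\paragraph{Further related work}
Linear grammars in which a special letter marks the centre of each
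derivation are essentially two-tape automata. Their multiplicity equivalence
is decidable by the theorem of Harju and Karhum\"aki~\cite{HK}, in
randomized polynomial time~\cite{Worrell}. Without the marker, derivations
with different centres contribute to the same word, and this reduction
fails. Other decidable cases include letter-bounded
grammars~\cite{BCNSW} and deterministic pushdown automata~\cite{Sen}. The
first step of our proof of Theorem~\ref{thm:linear} is an elimination for
two-dimensional recurrences, in the spirit of~\cite{BC}. Coinductive
definitions of series are developed in~\cite{Rutten}.

Representing words by iterated integrals is due to Chen, Ree and
Fliess~\cite{Chen,Ree,Fliess}, and Clemente~\cite{Clemente} already relates
basic parallel processes to differential equations. Zero tests for solutions
of ordinary differential equations go back to Denef and
Lipshitz~\cite{DL}, who also show that solvability of general partial
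differential systems in power series is undecidable. Bounding orders of
vanishing by linearization is a known technique in the ordinary
case~\cite{vdH}. Identity testing for partial differential equations is
studied in~\cite{PG,Boreale}. We know of no earlier test that admits
nonlinear evolution equations with initial data in an arbitrary computable
differential field, which is what our reduction needs.

\section{Weighted Resumptions and Their Traces}

Fix a finite set $\Sigma$ of actions and a computable field $\kk$ of
characteristic zero, for instance $\mathbb{Q}$. Our base effect is the monad
$T$ of finite formal $\kk$-linear combinations. For $\kk=\mathbb{Q}$ it
contains finite multisets and finite rational distributions. In contrast
to~\cite{GS}, choice is not idempotent. A \emph{weighted resumption} is an
element $p$ of the final coalgebra $\nu\gamma.\,T(\Sigma\times\gamma+1)$, so
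it unfolds as
\[
  \out(p)=o(p)\cdot\stp+\textstyle\sum_k c_k\cdot(a_k,p_k).
\]
Here $o(p)$ is the weight of immediate termination, and $c_k$ is the weight
of performing $a_k$ and continuing as $p_k$.

A \emph{series} is a function $\Sigma^*\to\kk$. We write $\Ser$ for the
vector space of series, identify a word with its indicator function, and
write $1$ for the series of the empty word $\varepsilon$. The \emph{trace
series} of $p$ is given by
\[
  \tr(p)(\varepsilon)=o(p),\qquad
  \tr(p)(aw)=\textstyle\sum_{k:\,a_k=a}c_k\,\tr(p_k)(w).
\]
Thus $\tr(p)(w)$ is the total weight with which $p$ passes the test `perform
$w$, then terminate'. Two processes are \emph{trace equivalent} if they have
the same trace series.

Weighted choice corresponds to linear combination of trace
series. Sequential composition and interleaving correspond to the
concatenation and shuffle products
\[
  (f\sqc h)(w)=\sum_{w=w'w''}f(w')\,h(w''),\qquad
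  (f\pll h)(w)=\sum_{I\subseteq\{1,\dots,|w|\}}f(w|_I)\,h(w|_{\bar I}),
\]
where $w|_I$ is the subword at the positions in $I$, and $\bar I$ is the
complement of $I$. From now on we work directly with series. Under $\pll$
they form a commutative $\kk$-algebra with unit~$1$. Whenever we evaluate a
polynomial at series, multiplication means $\pll$.

A series $r$ is \emph{finite-state} if $r(w)=\lambda\,\mu(w)\,\rho$ for a row
vector $\lambda$, a column vector $\rho$ and a monoid morphism $\mu$ from
$\Sigma^*$ to square matrices over $\kk$. Finite-state series are always
given by such data. Every word is finite-state.

\section{A Calculus for Fork-Join Processes}

\emph{Fork-join terms} over process variables $X_1,\dots,X_k$ are generated
by the grammar
\[
  p\;::=\;1\mid X_i\mid c\cdot p\mid p+p\mid p\pll p\mid r\sqc p\mid p\sqc r ,
\]
where $c\in\kk$ and $r$ is finite-state. We abbreviate $r\sqc 1$ to $r$.

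\begin{definition}[Fork-join schemes]
An occurrence of a variable is \emph{guarded} if it lies within the operand
$p$ of a subterm $r\sqc p$ or $p\sqc r$ with $r(\varepsilon)=0$. A
\emph{fork-join scheme} is a system of equations $X_i=p_i$, $i=1,\dots,k$,
in which all variable occurrences in the terms $p_i$ are guarded. Schemes
and terms without $\pll$ are \emph{linear}.
\end{definition}

A scheme has a unique solution in series. Indeed, by guardedness, the
coefficients of its right-hand sides at words of length $n$ depend only on
the coefficients of the $X_i$ at shorter words. We write $\sem p$ for the
value of a term $p$ at this solution.

\begin{example}
\begin{enumerate}
\item Weighted basic parallel processes are the schemes of the form
  $X_i=c_i+\sum_a a\sqc P_{i,a}(X_1,\dots,X_k)$ with polynomials $P_{i,a}$.
\item A weighted linear grammar with rules $X\to wYw'$, where
  $ww'\neq\varepsilon$, and $X\to w$ is a linear scheme. If all weights are
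  $1$, then $\sem X(w)$ is the number of derivations of $w$ from $X$.
\item A process with results in a finite set $V$ is a family
  $(p_v)_{v\in V}$ of series. Parallel composition returning a pair is
  $(p_v\pll q_{v'})_{v,v'}$, and passing the result to a continuation $q$
  gives $\sum_v p_v\sqc q(v)$. So schemes also cover recursive procedures
  whose finite-state epilogue inspects the results of the joined threads.
\end{enumerate}
\end{example}

\begin{theorem}[Decidability]\label{thm:main}
Given a fork-join scheme and terms $p,q$ over its variables, it is decidable
whether $\sem p=\sem q$.
\end{theorem}

Terms over different schemes are compared by taking the disjoint union of
the schemes. The first step of the proof is a normal form. A \emph{normal
scheme} has variables $Z_1,\dots,Z_l$, each of which is either a \emph{left
variable} or a \emph{right variable}. Its equation is, respectively,
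\begin{equation}\label{eq:normal}
  Z_i=\textstyle\sum_a a\sqc P_{i,a}(Z)\qquad\text{or}\qquad
  Z_i=\textstyle\sum_a P_{i,a}(Z)\sqc a ,
\end{equation}
with polynomials $P_{i,a}\in\kk[Z_1,\dots,Z_l]$.

\begin{lemma}[Normal form]\label{lem:normal}
From a scheme and a term $p$ one can compute a normal scheme and a
polynomial $G$ such that $\sem p=G(\sem{Z_1},\dots,\sem{Z_l})$. The number
$l$ is the sum of the dimensions of all occurrences of finite-state operands
in the input. For linear input, $G$ and the $P_{i,a}$ have degree at most
one.
\end{lemma}

In the linear case, we collect the $\sem{Z_i}$ and the series $1$ into a
column $f$ of $s=l+1$ series. The series $g=\sem p$ is then determined by
\begin{equation}\label{eq:linear}
  f=\beta+\textstyle\sum_a a\sqc(L_af)+\sum_a(R_af)\sqc a,\qquad g=\alpha f,
\end{equation}
for a row $\alpha$, a column $\beta$ and $s\times s$ matrices $L_a,R_a$ over
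$\kk$.

\begin{theorem}[Short witnesses]\label{thm:linear}
If the series $g$ in~\eqref{eq:linear} is nonzero, then $g(w)\neq0$ for some
word $w$ with $|w|<8s^3$.
\end{theorem}

\begin{corollary}\label{cor:grammars}
Equivalence of linear schemes over $\mathbb{Q}$ is in $\mathrm{coRP}$. The
same holds for multiplicity equivalence of cycle-free linear context-free
grammars, and for language equivalence of unambiguous linear grammars.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} fails for Boolean weights, by~\cite{BB}
or~\cite{Hirshfeld}. It also fails if one adds a parallel operator that
synchronizes on all actions. That operator is the pointwise product of
series, so a zero test would decide disjointness of linear languages and
thereby Post's correspondence problem.
\end{remark}

Unlike schemes, programs of the calculus $\ME$ may construct processes, store
them and inspect them later. This rules out a decision procedure, and so
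answers the question of~\cite{GS}.

\begin{proposition}\label{prop:me}
Provable equality in $\ME$ is undecidable, even for closed terms over the
empty signature.
\end{proposition}

All proofs are given in the appendix.

\section{Processes as Evolution Equations}\label{sec:pde}

Let $K_\Sigma$ be the field of rational functions over $\kk$ in
indeterminates $u_a^{(j)}$, for $a\in\Sigma$ and $j\ge0$. Equip it with the
$\kk$-linear derivation $Du_a^{(j)}=u_a^{(j+1)}$, and write
$u_a=u_a^{(0)}$. On the ring $K_\Sigma[[t]]$ of formal power series we have
two commuting derivations: $D$, acting on coefficients, and
$\partial=d/dt$. Put
\[
  v_a=\sum_{j\ge0}u_a^{(j)}\,\frac{t^j}{j!},
  \qquad\text{so that}\quad \partial v_a=Dv_a,\quad v_a(0)=u_a .
\]
Intuitively, the environment offers action $a$ with a generic time-dependent
intensity. This intensity is $u_a$ at the start of an interval of length $t$
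and $v_a$ at its end, and $D$ differentiates with respect to the position of
the interval.

Define $\chi(w)\in K_\Sigma[[t]]$ for words $w$ by formal integration:
\[
  \chi(\varepsilon)=1,\qquad \chi(wa)=\int_0^t\chi(w)\,v_a\,dt .
\]
Since $t^{|w|}$ divides $\chi(w)$, the sum $\chi(f)=\sum_w f(w)\chi(w)$ is
defined for every series $f$.

\begin{lemma}\label{lem:chen}
The linear map $\chi:\Ser\to K_\Sigma[[t]]$ is injective, and
\begin{gather*}
  \chi(f\pll h)=\chi(f)\,\chi(h),\\
  \partial\,\chi(f\sqc a)=v_a\,\chi(f),\qquad
  (\partial-D)\,\chi(a\sqc f)=u_a\,\chi(f).
\end{gather*}
\end{lemma}

These are classical properties of iterated integrals. What matters here is
that the last two identities can both be solved for $\partial$. Given a
normal scheme, the power series $v_a$ and $z_i=\chi(\sem{Z_i})$ therefore
satisfy
\begin{equation}\label{eq:pde}
\begin{aligned}
  \partial v_a&=Dv_a, &\qquad v_a(0)&=u_a,\\
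  \partial z_i&=Dz_i+\textstyle\sum_a u_aP_{i,a}(z), & z_i(0)&=0
     \qquad(Z_i\text{ a left variable}),\\
  \partial z_i&=\textstyle\sum_a v_aP_{i,a}(z), & z_i(0)&=0
     \qquad(Z_i\text{ a right variable}).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:chen}, a polynomial vanishes at the $\sem{Z_i}$ iff it
vanishes at the $z_i$. It remains to decide polynomial identities for
solutions of systems such as~\eqref{eq:pde}.

\section{Verification by Differential Invariants}\label{sec:cert}

Let $K$ be any computable field of characteristic zero with a computable
derivation~$D$. Let
\[
  \cA=K[\,D^jY_i\mid 1\le i\le m,\ j\ge0\,]
\]
be the ring of differential polynomials in unknowns $Y_1,\dots,Y_m$, with
$D$ extended in the evident way. An \emph{evolution problem} is given by
$\Phi\in\cA^m$ and $\eta\in K^m$. Its \emph{solution} is the tuple
$y\in K[[t]]^m$ with
\[
  \partial y=\Phi(y),\qquad y(0)=\eta .
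\]
This equation expresses each coefficient of $y$ through the preceding
ones. Hence $y$ exists and is unique, and the coefficients of $G(y)$ are
computable for every $G\in\cA$.

Let $\delta$ be the $K$-linear derivation of $\cA$ with
$\delta(D^jY_i)=D^j\Phi_i$. Let $\cL$ be the ring of fractions $G/H$ with
$G,H\in\cA$ and $H(y)\neq0$. Both $D$ and $\delta$ extend to $\cL$.
Evaluation at $y$ extends to a ring morphism from $\cL$ to the field
$K((t))$ of Laurent series, and for all $G\in\cL$,
\begin{equation}\label{eq:ev}
  (DG)(y)=D(G(y)),\qquad(\delta G)(y)=\partial(G(y)).
\end{equation}
We write $\ord$ for the order of a Laurent series in $t$, with
$\ord0=\infty$.

For ordinary differential equations, and similarly in~\cite{Clemente}, one
differentiates $G$ repeatedly until the ideal generated by the derivatives
stabilizes. Here there is no such guarantee of termination, because
differential ideals of $\cA$ do not satisfy the ascending chain
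condition. Radical differential ideals do~\cite{Ritt}, but radical membership
is too weak as a stopping criterion: the series $g=t^2$ satisfies $g(0)=0$
and $(\partial g)^2=4g$, yet is not zero. We use the following notion of
invariant instead.

\begin{definition}[Certificates]
A \emph{certificate} for $G\in\cA$ consists of an integer $n\ge1$, elements
$I_1,\dots,I_r\in\cL$ with $I_1=G$, and identities in $\cL$
\begin{equation}\label{eq:cert}
  \delta I_i=\sum_{\sigma}C_{i,\sigma}\,I_\sigma
     +\sum_{\sigma,\tau}E_{i,\sigma,\tau}\,I_\sigma I_\tau
  \qquad(i=1,\dots,r).
\end{equation}
Here $\sigma,\tau$ range over a finite set of pairs $(k,j)$, we write
$I_{(k,j)}=D^jI_k$, and the coefficients lie in $\cL$. We require, for all
indices,
\[
  \ord C_{i,\sigma}(y)\ge0,\qquad
  \ord E_{i,\sigma,\tau}(y)\ge-n,\qquad
  \ord I_i(y)\ge n .
\]
\end{definition}

The identities~\eqref{eq:cert} are identities of rational functions in the
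$D^jY_i$, so they can be checked without reference to $y$. The remaining
conditions are verified on finitely many coefficients of $y$.

\begin{theorem}[Zero test]\label{thm:cert}
We have $G(y)=0$ iff $G$ has a certificate. Consequently, given an evolution
problem and $G\in\cA$, it is decidable whether $G(y)=0$.
\end{theorem}

Soundness is a comparison of orders in~\eqref{eq:cert}. For completeness, it
is classical that finitely many identities generate all the others once
denominators are allowed. These denominators may vanish at $t=0$, however,
and a pole in a coefficient $C_{i,\sigma}$ would destroy soundness. The main
point is that all poles can be moved into the quadratic terms, where they do
no harm. To see this we linearize along~$y$. The linearized identities
without poles form a module over a Noetherian ring of differential
operators, and this module is closed under the linearized evolution.

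Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:cert} to the
system~\eqref{eq:pde}.

\section{Worked Example: Spawning versus Joining}

Let $a$ stand for a request and $b$ for a reply, and consider the scheme
\[
  S=1+a\sqc(S\pll b),\qquad J=1+a\sqc\bigl(J+(J\pll a\pll b)\bigr)\sqc b .
\]
The server $S$ spawns a reply for each request and never waits. The server
$J$ issues its last reply only after all its subprocesses have
terminated. We show that they are trace equivalent. For instance, both give
$aabb$ weight $2$ and $abab$ weight~$1$.

Introduce right variables $A=a$, $B=b$ and
$W=(J+(J\pll A\pll B))\sqc b$. We keep $S$ and $J$, which differ from left
variables by the constant $1$, and use unknowns $V_a,V_b$ for $v_a,v_b$. The
evolution problem is
\begin{align*}
  \delta S&=DS+u_aBS, & \delta A&=V_a, & \delta V_a&=DV_a,\\
  \delta J&=DJ+u_aW,  & \delta B&=V_b, & \delta V_b&=DV_b,\\
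  \delta W&=V_b(1+AB)J,
\end{align*}
with initial values $S=J=1$, $A=B=W=0$, $V_a=u_a$ and $V_b=u_b$. Put
\begin{align*}
  I_1&=J-S,  & I_3&=DS+(u_aB-V_bA)S,\\
  I_2&=W-BS, & I_4&=DA+u_a-V_a .
\end{align*}
All four vanish at the initial values, and direct calculation gives
\begin{align*}
  \delta I_1&=DI_1+u_aI_2, & \delta I_3&=DI_3+u_aB\,I_3+V_bS\,I_4,\\
  \delta I_2&=V_b(1+AB)\,I_1-B\,I_3, & \delta I_4&=0 .
\end{align*}
This is a certificate for $J-S$ with $n=1$, which happens to need neither
denominators nor quadratic terms. Hence $\sem J=\sem S$. The invariant $I_3$
says that removing the last action from the traces of $S$ yields
$S\pll a$. This fact is not visible in the definition of $S$, which describes
only its first action.

\section{Conclusions and further work}

We have shown that weighted trace equivalence is decidable for recursive
processes with unbounded forking and joining, provided that each sequential
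composition has a finite-state operand. In the sequential case we have
obtained a polynomial bound on shortest witnesses, which places equivalence
of unambiguous linear grammars in $\mathrm{coRP}$. The zero test behind the
main result applies to arbitrary polynomial evolution equations in one space
variable and does not depend on their origin in process definitions.

Our general procedure runs two searches in parallel, and we have no bound on
its complexity. For linear schemes, one may ask for a deterministic
polynomial-time algorithm. The main remaining problem is unrestricted
sequential composition, which includes multiplicity equivalence of all
context-free grammars. Under $\chi$, the concatenation of two arbitrary
series becomes an integral over the intermediate time, so our reduction to
differential equations does not apply to it.

\newpage
\appendix
\section*{Appendix: Proof details}

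\subsection*{Proof of Lemma~\ref{lem:normal}}
We eliminate sequential compositions from the scheme and from $p$, innermost
first. Consider an occurrence of $r\sqc q$ or $q\sqc r$, where
$r(w)=\lambda\mu(w)\rho$ and $q$ has already been turned into a polynomial
in the old and new variables.

For $r\sqc q$, introduce a column $Z$ of new left variables with the
equations
\[
  Z=\textstyle\sum_a a\sqc\bigl(\mu(a)(\rho\,q+Z)\bigr).
\]
These are solved by $Z=\sum_{w\ne\varepsilon}\mu(w)\rho\cdot(w\sqc q)$, so we
may replace $r\sqc q$ by $r(\varepsilon)q+\lambda Z$. For $q\sqc r$,
introduce a row $Z$ of new right variables with the equations
\[
  Z=\textstyle\sum_a\bigl((q\,\lambda+Z)\mu(a)\bigr)\sqc a .
\]
These are solved by $Z=\sum_{w\ne\varepsilon}\lambda\mu(w)\cdot(q\sqc w)$, so
we may replace $q\sqc r$ by $r(\varepsilon)q+Z\rho$.

If $r(\varepsilon)=0$, the replacement contains new variables only. By
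guardedness, each original equation therefore ends up expressing $X_i$ as a
polynomial in the new variables alone. Substitute these polynomials for the
$X_i$ in the new equations and in $p$. This yields a normal scheme and the
polynomial $G$. The series assigned to the new variables above satisfy the
normal scheme, so they form its unique solution. Products of variables arise
only from $\pll$, which proves the claim on degrees. \qed

\subsection*{Proof of Lemma~\ref{lem:chen}}
Each coefficient of $\chi(f)$ depends linearly on finitely many coefficients
of $f$, so it suffices to prove the identities for words. The identity
$\partial\chi(wa)=v_a\chi(w)$ holds by definition.

We prove $\chi(w\pll w')=\chi(w)\chi(w')$ by induction on $|w|+|w'|$. This is
clear if one word is empty. Otherwise we use
\[
  wa\pll w'b=(w\pll w'b)\sqc a+(wa\pll w')\sqc b .
\]
By induction and the Leibniz rule, $\chi(wa\pll w'b)$ and
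$\chi(wa)\chi(w'b)$ have the same $\partial$-derivative. Both vanish at
$t=0$, so they agree.

Put $\Delta=\partial-D$. This derivation commutes with $\partial$, and
$\Delta v_b=0$ for all $b$. We prove $\Delta\chi(aw)=u_a\chi(w)$ by induction
on $|w|$. For $w=\varepsilon$ we have $\partial\Delta\chi(a)=\Delta v_a=0$,
and the constant term of $\Delta\chi(a)$ is $v_a(0)=u_a$. For the step,
\[
  \partial\Delta\chi(awb)=\Delta\bigl(v_b\,\chi(aw)\bigr)
  =v_b\,u_a\,\chi(w)=\partial\bigl(u_a\chi(wb)\bigr).
\]
Both $\Delta\chi(awb)$ and $u_a\chi(wb)$ vanish at $t=0$, the former because
$t^2$ divides $\chi(awb)$. So they agree.

We turn to injectivity. The coefficients of $\chi(w)$ are homogeneous
polynomials of degree $|w|$ in the $u_a^{(j)}$ over $\mathbb{Q}$. It
therefore suffices to show, for each $n\ge1$, that the $\chi(w)$ with
$|w|=n$ are linearly independent over $\mathbb{Q}$. Suppose that
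$\sum_w c_w\chi(w)=0$. Given real polynomials $\varphi_a$, substitute
$\varphi_a^{(j)}(0)$ for $u_a^{(j)}$. This sends $v_a$ to $\varphi_a(t)$ and
each $\chi(w)$ to a polynomial in $t$. Setting $t=1$ gives
\[
  \sum_{|w|=n}c_w\int_{0<t_1<\dots<t_n<1}
  \varphi_{w_1}(t_1)\cdots\varphi_{w_n}(t_n)\,dt_1\cdots dt_n=0 .
\]
The left-hand side is continuous in the $\varphi_a\in L^1[0,1]$, so the
identity extends to step functions. Let $\varphi_a$ take the value $x_{i,a}$
on the interval $((i-1)/n,i/n)$. The left-hand side becomes a polynomial in
the $x_{i,a}$ in which $x_{1,w_1}\cdots x_{n,w_n}$ has coefficient
$c_wn^{-n}$. Hence all $c_w$ are zero. \qed

\subsection*{Proof of Theorem~\ref{thm:cert}}
\emph{Soundness.} Given a certificate, let $N=\min_i\ord I_i(y)$, and
suppose that $N$ is finite. Then $N\ge n\ge1$. Since $D$ acts on
coefficients, $\ord I_\sigma(y)\ge N$ for all $\sigma$. The right-hand side
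of~\eqref{eq:cert}, evaluated at $y$, thus has order at least
$\min(N,2N-n)=N$. Choose $i$ with $\ord I_i(y)=N$. By~\eqref{eq:ev} the
left-hand side evaluates to $\partial(I_i(y))$, which has order $N-1$
because the characteristic is zero. This is a contradiction. Hence all
$I_i(y)$ vanish, and in particular $G(y)=0$.

\medskip\noindent
\emph{Completeness.} The objects in this part of the proof need not be
computable. Let $\mm\subseteq\cL$ be the kernel of evaluation at $y$, and let
$F\subseteq K((t))$ be its image. Every element of $\cL\setminus\mm$ is a
unit, so $F$ is a field. By~\eqref{eq:ev}, $\mm$ is closed under $D$ and
$\delta$, and $F$ is closed under $D$ and $\partial$. Put
\[
  O=F\cap K[[t]] .
\]
This ring is also closed under $D$ and $\partial$, and its fraction field is
$F$. Every nonzero ideal of $O$ is generated by an element of least order,
so $O$ is Noetherian.

Let $O[D]\subseteq F[D]$ be the rings of differential operators
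$\sum_jc_jD^j$ with coefficients in $O$ and $F$, respectively, where
$D\circ c=cD+D(c)$. A ring of differential operators in one derivation over
a commutative Noetherian ring is left Noetherian, by the skew form of
Hilbert's basis theorem~\cite[Theorem~1.2.9]{MR}. Hence every left submodule
of $O[D]^m$ is finitely generated.

For $H\in\cL$, write $H_{ij}$ for the partial derivative of $H$ with respect
to the indeterminate $D^jY_i$. The \emph{linearization} of $H$ is the row
\[
  dH=\Bigl(\sum_jH_{ij}(y)\,D^j\Bigr)_{i=1,\dots,m}\in F[D]^m .
\]
If $H\in\cA$, then $dH\in O[D]^m$. In particular, the matrix $\Psi$ with
rows $d\Phi_1,\dots,d\Phi_m$ has entries in $O[D]$.

\begin{lemma}\label{lem:rules}
For $H,H'\in\cL$ we have
\begin{gather*}
  d(HH')=H(y)\,dH'+H'(y)\,dH,\qquad d(DH)=D\circ dH,\\
  d(\delta H)=dH\circ\Psi+\partial(dH),
\end{gather*}
where $\partial$ acts on the coefficients of operators.
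\end{lemma}
\begin{proof}
The first identity is the Leibniz rule. The second follows from
$(DH)_{ij}=D(H_{ij})+H_{i,j-1}$, where $H_{i,-1}=0$. For the third, apply
the first two to $\delta H=\sum_{i,j}H_{ij}\,D^j\Phi_i$ to obtain
\[
  d(\delta H)=\sum_{i,j}H_{ij}(y)\,D^j\circ d\Phi_i
     +\sum_{i,j}(D^j\Phi_i)(y)\,d(H_{ij}).
\]
The first sum is $dH\circ\Psi$. Since partial derivatives commute, the
coefficient of $D^l$ in the $k$-th entry of the second sum is
$(\delta(H_{kl}))(y)=\partial(H_{kl}(y))$. \qed
\end{proof}

The next lemma is a form of Ritt's construction of characteristic
sets~\cite{Ritt}.

\begin{lemma}\label{lem:local}
There are finitely many elements of $\mm$ which, together with their
iterated $D$-derivatives, generate the ideal $\mm$. Moreover, if $H\in\mm$
and $dH=0$, then $H\in\mm^2$.
\end{lemma}
\begin{proof}
List the indeterminates $Y_1,\dots,Y_m,DY_1,\dots,DY_m,\dots$ as
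$x_1,x_2,\dots$, so that $Dx_l=x_{l+m}$. Let $\xi_l=x_l(y)$ and
$K_l=K(\xi_1,\dots,\xi_l)$. Call $l$ \emph{algebraic} if $\xi_l$ is algebraic
over $K_{l-1}$. In that case, call $Q\in K[x_1,\dots,x_l]$ a \emph{defining
polynomial} for $l$ if $Q(\xi_1,\dots,\xi_{l-1},x_l)$ is a nonzero
$K_{l-1}$-multiple of the minimal polynomial of $\xi_l$ over $K_{l-1}$. Such
a $Q$ exists by clearing denominators, and it lies in $\mm$.

Let $Q'$ be the partial derivative of $Q$ with respect to $x_l$. Since the
characteristic is zero, $Q'(y)\neq0$. Now $DQ\in\mm$, and $DQ$ is the sum of
$Q'x_{l+m}$ and a polynomial in $x_1,\dots,x_{l+m-1}$. Hence $l+m$ is
algebraic, with defining polynomial $DQ$. We can thus choose defining
polynomials $Q_l$ for all algebraic $l$ such that $Q_{l+m}=DQ_l$. They are
the iterated derivatives of at most $m$ polynomials, one for each residue
class modulo $m$.

We claim that the $Q_l$ generate $\mm$. Let $\cL_l$ be the localization of
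$K[x_1,\dots,x_l]$ at the kernel of evaluation, with maximal ideal $\mm_l$.
The ring $\cL_l/\mm_{l-1}\cL_l$ is the localization of $K_{l-1}[x_l]$ at the
kernel of $x_l\mapsto\xi_l$. Its maximal ideal is generated by the image of
$Q_l$ if $l$ is algebraic, and is zero otherwise. By induction from
$\mm_0=0$, the ideal $\mm_l$ is generated by the $Q_k$ with $k\le l$. The
claim follows since $\mm=\bigcup_l\mm_l$.

Finally, view $F[D]^m$ as an $F$-vector space with coordinates indexed by
$x_1,x_2,\dots$. The last nonzero coordinate of $dQ_l$ is the one at $x_l$,
so the $dQ_l$ are linearly independent over $F$. If
$H=\sum_lC_lQ_l\in\mm$, then $dH=\sum_lC_l(y)\,dQ_l$. So $dH=0$ implies that
all $C_l$ lie in $\mm$, and then $H\in\mm^2$. \qed
\end{proof}

Now assume $G(y)=0$, and consider
\[
  \Lambda=\{dH\mid H\in\mm\}\cap O[D]^m .
\]
By the first two identities of Lemma~\ref{lem:rules}, $\Lambda$ is a left
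$O[D]$-submodule of $O[D]^m$. It is therefore finitely generated. Let
$I_1,\dots,I_r\in\mm$ consist of
\begin{enumerate}
\item the polynomial $I_1=G$;
\item finitely many elements whose linearizations generate $\Lambda$;
\item the finitely many elements provided by Lemma~\ref{lem:local}, which
  were constructed as polynomials.
\end{enumerate}
Then all $dI_i$ lie in $\Lambda$ and together generate it. Also, the
elements $I_{(k,j)}=D^jI_k$ generate the ideal $\mm$.

Fix $i$. We have $\delta I_i\in\mm$, and
$d(\delta I_i)=dI_i\circ\Psi+\partial(dI_i)$ lies in $O[D]^m$, since $\Psi$
has entries in $O[D]$ and $O$ is closed under $\partial$. Hence
$d(\delta I_i)\in\Lambda$, and we can write
\[
  d(\delta I_i)=\sum_{k,j}c_{i,(k,j)}\,D^j\circ dI_k
  \qquad\text{with }c_{i,(k,j)}\in O .
\]
Choose $C_{i,\sigma}\in\cL$ with $C_{i,\sigma}(y)=c_{i,\sigma}$, so that
$\ord C_{i,\sigma}(y)\ge0$. The element
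$\delta I_i-\sum_\sigma C_{i,\sigma}I_\sigma$ lies in $\mm$, and its
linearization is zero by Lemma~\ref{lem:rules}. By Lemma~\ref{lem:local} it
lies in $\mm^2$. It is therefore a finite sum
$\sum_{\sigma,\tau}E_{i,\sigma,\tau}I_\sigma I_\tau$ with coefficients in
$\cL$, which gives~\eqref{eq:cert}. Choose $n\ge1$ so large that the finitely
many Laurent series $E_{i,\sigma,\tau}(y)$ have order at least $-n$. The
conditions $\ord I_i(y)\ge n$ hold because $I_i(y)=0$. We have thus obtained
a certificate.

\medskip\noindent
\emph{Decidability.} We run two searches in parallel. The first computes the
coefficients of $G(y)$ and stops if it finds a nonzero one. The second
enumerates pairs of a number $N$ and a candidate certificate, with all
fractions given by numerator and denominator. It rejects the pair unless
every denominator, evaluated at $y$, has a nonzero coefficient below $t^N$.
Otherwise all fractions lie in $\cL$, and the orders of their denominators
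are known. Each order condition then asks whether finitely many coefficients
of a numerator vanish, which is decidable. The identities~\eqref{eq:cert}
are decided by clearing denominators. The second search stops if it finds a
certificate. By soundness and completeness, exactly one of the searches
stops. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:normal} to the term $p+(-1)\cdot q$, obtaining a normal
scheme and a polynomial $G$. By Lemma~\ref{lem:chen}, we have
$\sem p=\sem q$ iff $G(z)=0$, where $(v,z)$ is the solution
of~\eqref{eq:pde}. This system is an evolution problem over the computable
differential field $K_\Sigma$, so Theorem~\ref{thm:cert} applies. \qed

\subsection*{Proof of Theorem~\ref{thm:linear}}
Let $n$ be the least length of a word $w$ with $g(w)\neq0$, and put
$e=2s-1$. We may assume $n\ge2e$, since $2e<8s^3$.

For every integer $i\ge-e$, let $x_i=(x_{i,a})_{a\in\Sigma}$ be a tuple of
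fresh commuting indeterminates. For $i<-e$ put $x_i=x_{i+e}$. The sequence
$(x_i)$ thus has period $e$ on the negative positions, and any $e$
consecutive tuples are distinct. For $i\le j$ let
\[
  f[i,j]=\sum_{|w|=j-i}f(w)\,x_{i,w_1}x_{i+1,w_2}\cdots x_{j-1,w_{j-i}},
  \qquad g[i,j]=\alpha f[i,j].
\]
Then $g[i,j]=0$ whenever $j-i<n$, while $g[0,n]\neq0$. Write
$L(x_i)=\sum_ax_{i,a}L_a$, and similarly $R(x_i)$. By~\eqref{eq:linear},
\begin{equation}\label{eq:rec}
  f[i,j]=L(x_i)\,f[i+1,j]+R(x_{j-1})\,f[i,j-1]\qquad(i<j).
\end{equation}

\noindent\emph{Step 1: a recurrence for $g$ alone.}
Let $j-i\ge2e$, and put $\xi=(x_i,\dots,x_{i+e-1})$ and
$\zeta=(x_{j-e},\dots,x_{j-1})$. For $p,q\ge0$ with $p+q\le e$, repeated use
of~\eqref{eq:rec} expresses $g[i+p,j-q]$ as a linear form in the $s(e+1)$
entries of the vectors $f[i+h,j-e+h]$, $0\le h\le e$. The coefficients of
this form are polynomials in $\xi,\zeta$ that do not depend on $i$ and $j$.
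There are $(e+1)(e+2)/2>s(e+1)$ such forms. Treating $\xi,\zeta$ as formal
variables, we conclude that the forms are linearly dependent over
$\kk(\xi,\zeta)$. Clearing denominators gives polynomials $c_{p,q}$, not all
zero, such that for all $i,j$ with $j-i\ge2e$,
\begin{equation}\label{eq:elim}
  \sum_{p+q\le e}c_{p,q}(\xi,\zeta)\,g[i+p,j-q]=0 .
\end{equation}

\noindent\emph{Step 2: moving the witness into the periodic part.}
Put $G_k=g[k-n,k]$. Let $d\le e$ be the least value of $p+q$ with
$c_{p,q}\neq0$. Among these pairs with sum $d$, fix $(p,q)$ with $q$ least.
For $k\ge e$, apply~\eqref{eq:elim} with $j=k+q$ and $i=j-n-d$. The terms
whose indices sum to more than $d$ vanish, by minimality of $n$. Hence
$c_{p,q}(\xi,\zeta)\,G_k$ is a linear combination of $G_{k-1},\dots,G_{k-d}$.

Since $j\ge e$, the window $\zeta$ occupies nonnegative positions. The window
$\xi$ lies strictly to its left and has length $e$. So all indeterminates in
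$\xi$ and $\zeta$ are distinct, and $c_{p,q}(\xi,\zeta)\neq0$. If
$G_0,\dots,G_{e-1}$ were all zero, induction would give $G_k=0$ for all
$k\ge0$, contradicting $G_n\neq0$. Thus $G_k\neq0$ for some $k$ with
$0\le k<e$, which we now fix.

\medskip\noindent\emph{Step 3: the bound.}
For $m\ge0$, let $H_m$ be the vector formed by the blocks
$H_m(j)=f[j-m,j]$ for $-e<j<e$. It has $s(2e-1)$ entries. By~\eqref{eq:rec},
\[
  H_m(j)=L(x_{j-m})\,H_{m-1}(j)+R(x_{j-1})\,H_{m-1}(j-1),
\]
where, by periodicity, $H_{m-1}(-e)$ may be read as $H_{m-1}(0)$. So
$H_m=M_mH_{m-1}$ for square matrices $M_m$. For $m\ge e$ all positions $j-m$
are negative, and hence $M_{m+e}=M_m$.

Write $n=m_0+he$ with $e\le m_0<2e$. There is a single matrix $M$ such that
$H_{m_0+le}=M^lH_{m_0}$ for all $l\ge0$. By the Cayley--Hamilton theorem, the
sequence
\[
  l\longmapsto\alpha H_{m_0+le}(k)=g[k-m_0-le,\,k]
\]
satisfies a monic linear recurrence of order $s(2e-1)$. Its first nonzero
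term is $G_k$, at $l=h$. Therefore $h\le s(2e-1)-1$, and
\[
  n<2e+e\bigl(s(2e-1)-1\bigr)\le 2se^2<8s^3 . \eqno\squareforqed
\]

\subsection*{Proof of Corollary~\ref{cor:grammars}}
For linear input over $\mathbb{Q}$, the construction of
Lemma~\ref{lem:normal} takes polynomial time and presents the difference $g$
of the two terms in the form~\eqref{eq:linear}. By Theorem~\ref{thm:linear},
$g=0$ iff the polynomial $\sum_{n<8s^3}g[0,n]$, in the notation of the
previous proof, is zero. This polynomial has degree less than $8s^3$.
By~\eqref{eq:rec}, it can be evaluated in polynomial time at any point with
coordinates in $\{1,\dots,16s^3\}$. If it is nonzero, then it is nonzero at a
random such point with probability at least $1/2$~\cite{Schwartz}.

In a cycle-free linear grammar, rules $X\to Y$ can be eliminated in
polynomial time, by counting chains of such rules and recording the counts
as weights. The result is a linear scheme that counts derivations. An
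unambiguous grammar is cycle-free once useless nonterminals have been
removed, and its series is the indicator function of its language. \qed

\subsection*{Proof of Proposition~\ref{prop:me}}
We use the following facts from~\cite{GS}. The calculus $\ME$ has finite
products, sums and a monad $T$, with their usual laws. It is sound for the
finite powerset monad on sets. It has process types $T_\nu A$ with provably
inverse maps $\out:T_\nu A\to T(T_\nu A+A)$ and $\tuo$. We write $\cont$ and
$\stp$ for the two coproduct injections followed by the unit of $T$. Every
term $q(x):T(C+A)$ with $x:C$ yields a loop $\ell(x):T_\nu A$ that provably
satisfies
\[
  \out(\ell(x))=\mathsf{do}\ z\gets q(x);\ \mathsf{case}\ z\ \mathsf{of}\
  \mathsf{inl}\,x'\mapsto\cont\ell(x');\ \mathsf{inr}\,b\mapsto\stp b .
\]

Represent natural numbers in $N=T_\nu1$ by $\underline0=\tuo(\stp\star)$ and
$\underline{n+1}=\tuo(\cont\underline n)$. On a numeral, $\out$ provably
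returns either $\stp\star$ or the predecessor. So $\out$, followed by a case
distinction, implements the zero test and the decrement.

Let $\mathcal M$ be a deterministic two-counter machine that outputs a
Boolean if it halts. Let $C=Q\times N\times N$, where $Q=1+\dots+1$
represents its control states. By the above, we can compute a term
$q(x):T(C+2)$ with the following property. For every encoded configuration
$c$, provably $q(c)=\cont c'$ if $c$ has successor $c'$, and $q(c)=\stp b$ if
$c$ halts with output $b$. Let $p=\ell(c_0)$ for the initial configuration
$c_0$. Define $p'$ in the same way, with every output replaced by
$\mathsf{true}$.

Suppose that $\mathcal M$ halts with output $b$ after $k$ transitions.
Unfolding the loops gives the provable equations
\[
  p=(\tuo\circ\cont)^k(\tuo(\stp b)),\qquad
  p'=(\tuo\circ\cont)^k(\tuo(\stp\mathsf{true})).
\]
If $b=\mathsf{true}$, then $p=p'$ is provable. If $b=\mathsf{false}$, then
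$p$ and $p'$ differ in the finite powerset model, where $\tuo$, $\cont$ and
$\stp$ are injective, so $p=p'$ is not provable. A decision procedure for
$\ME$ would thus separate the machines that halt with output $\mathsf{true}$
from those that halt with output $\mathsf{false}$. These two sets are
recursively inseparable. \qed

\end{document}
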